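\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\h{\mathfrak{h}}
\newcommand\X{\mathfrak{X}}
\newcommand\Thetatilde{\widetilde\Theta}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\title[The Zero Locus of a Genus 2 Theta Function]{A Short Proof of Kordek's Theorem on the Zero Locus of a Genus 2 Theta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kordek proved that the zero locus in $\h_2\times\CC^2$ of a genus 2 theta function has the homotopy type of an infinite wedge of 2-spheres. His argument rests on Mess's description of the genus 2 Torelli group and on a degree-by-degree computation of homology. We give a short proof that needs neither. One Morse function shows that the zero locus has the homotopy type of a 2-complex. One disc, read off from the four leading terms of the theta series, then shows that it is simply connected.
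\end{abstract}

\maketitle

\section{Introduction}

A theta function of genus $g$ depends on a period matrix in the Siegel space $\h_g$ and on a vector in $\CC^g$. When both are allowed to vary, its zeros form a hypersurface in $\h_g\times\CC^g$ which assembles the theta divisors of all principally polarized abelian varieties of dimension $g$. In genus 2, the homotopy type of this hypersurface was determined by Kordek \cite{kordek}. The purpose of this paper is to give a simpler proof of his result.

\begin{theorem}[Kordek]\label{main}
For every characteristic $\delta$, the zero locus of the theta function $\vartheta_\delta:\h_2\times\CC^2\to\CC$ has the homotopy type of a bouquet of infinitely many 2-spheres.
\end{theorem}

The zero locus $\Thetatilde$ is a $\ZZ^4$-cover of a family of compact curves $\Theta\to\h_2$. Kordek identifies $\Theta$ with the universal curve over the Torelli space of curves of compact type. He then computes the homology of $\Thetatilde$ using Mess's theorem on the Torelli group \cite{mess}, a Gysin sequence, spectral sequences, Thom's isotopy lemma and Hamm's theorem on Stein spaces. None of these is used here. We need only classical facts about theta functions and Siegel space, recalled in Section 2, together with ordinary Morse theory and textbook topology.

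In Section 3 we pull back to $\Theta$ the squared distance from a point of $\h_2$. Away from its minimum, this function has only non-degenerate critical points of index 2. That observation replaces the homology computations and gives the following.

\begin{proposition}\label{cells}
Let $\Theta_0$ be the fiber of $\Theta$ over $\diag(i,i)$, which is a wedge of two 2-tori. The inclusion $\Theta_0\hookrightarrow\Theta$ extends to a homotopy equivalence $K\to\Theta$, where $K$ is a CW complex obtained from $\Theta_0$ by attaching a countably infinite set of 2-cells.
\end{proposition}

In Section 4 we show that $\pi_1(\Theta)\cong\ZZ^4$. By Proposition \ref{cells} and symmetry, this comes down to contracting the boundary of one square in $\Thetatilde$, which we do by hand. Theorem \ref{main} is deduced in Section 5. In Section 6 we note that the argument also determines the homotopy type of $\Theta$.

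Several ideas are borrowed. From \cite{kordek} we take the choice of characteristic, the passage to $\Theta$, the use of the heat equation to see that $\Theta$ is smooth, and the plan of Section 5. The isomorphism $\pi_1(\Theta)\cong\ZZ^4$ is proved there using mapping class groups (compare \cite{hain}). The distance function on $\h_2$ appears in Hain and Looijenga's account \cite{hainlooijenga} of Mess's theorem, where stratified Morse theory is applied to the complement of the reducible locus. Building a total space from one fiber by attaching cells at the nodes is Lefschetz's method. It is used over contractible bases of complex dimension one in \cite{kapovich,dps,nicolaspy}. Finally, the four-term limit in Section 4 is a standard degeneration of the theta series (see \cite[Vol.~II, Ch.~IIIb]{mumford}), and our disc was suggested by Zariski's theorem that the complement of lines in general position has abelian fundamental group. No result of \cite{kordek} is assumed.

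\section{Background Material}

\subsection{Siegel Space}\label{siegel}
The space $\h_2$ consists of the complex matrices
\[
\Omega=\begin{pmatrix}\tau_1&w\\ w&\tau_2\end{pmatrix}
\]
with positive definite imaginary part. We use $\tau=(\tau_1,\tau_2)$ and $w$ as coordinates. The group $\Sp_2(\ZZ)$ of integral symplectic $4\times4$ matrices $M=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ acts by $M\Omega=(A\Omega+B)(C\Omega+D)^{-1}$. It preserves the Siegel metric, which makes $\h_2$ a complete, simply connected manifold of non-positive curvature \cite{siegel}. On any such manifold, the squared distance $\rho$ from a point is smooth and proper, has positive definite Hessian, and has no critical point other than the given point \cite[Ch.~6]{petersen}.

The submanifold $\h_1\times\h_1=\{w=0\}$ is closed and connected. It is totally geodesic, being the fixed set of the isometry $w\mapsto-w$. The restriction of $\rho$ to it is therefore again proper with positive definite Hessian. Hence, wherever the given point lies, \emph{the function $\tau\mapsto\rho(\tau,0)$ has exactly one critical point, and this is a non-degenerate minimum.}

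\subsection{Theta Functions}
General references are \cite{bl,mumford}. Vectors are written as rows. For a characteristic $\delta=(\delta',\delta'')\in\RR^2\times\RR^2$, classically taken to be half-integral, put
\[
\vartheta_\delta(\Omega,z)=\sum_{m\in\ZZ^2+\delta'}\exp\bigl(\pi i\,m\Omega m^T+2\pi i\,m(z+\delta'')^T\bigr).
\]
The series converges absolutely and uniformly on compact subsets of $\h_2\times\CC^2$. Up to a nowhere vanishing factor, it equals $\vartheta_0(\Omega,z+\delta'\Omega+\delta'')$. Thus the zero loci for different characteristics are biholomorphic, by translations in $z$, and it is enough to treat one of them. From now on $\vartheta$ is the function with $\delta'=\delta''=(\frac12,\frac12)$, and $\Thetatilde\subset\h_2\times\CC^2$ is its zero locus.

The series gives at once the product formula and the heat equation
\begin{equation}\label{identities}
\vartheta(\diag(\tau_1,\tau_2),z)=\theta(\tau_1,z_1)\,\theta(\tau_2,z_2),
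\qquad
2\pi i\,\frac{\partial\vartheta}{\partial w}=\frac{\partial^2\vartheta}{\partial z_1\partial z_2}.
\end{equation}
Here $\theta$ is Jacobi's odd theta function. The zeros of $\theta(\tau_j,\cdot)$ are simple and are exactly the points of $\ZZ+\ZZ\tau_j$.

\subsection{Abelian Surfaces and their Theta Divisors}\label{surfaces}
Let $\X$ be the quotient of $\h_2\times\CC^2$ by the action $(\Omega,z)\mapsto(\Omega,z+m+n\Omega)$ of $(m,n)\in\ZZ^4$. It is a bundle of compact tori over $\h_2$, with universal cover $\h_2\times\CC^2$. The action multiplies $\vartheta$ by nowhere vanishing functions, so $\Thetatilde$ is the preimage of a closed hypersurface $\Theta\subset\X$. The projection $f:\Theta\to\h_2$ is proper. We call a point of $\Theta$ a \emph{node} if $\partial\vartheta/\partial z_1$ and $\partial\vartheta/\partial z_2$ both vanish there.

We use two classical theorems.

\begin{enumerate}
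\item[(A)] \emph{The transformation formula} \cite[8.6.1]{bl}. For $M\in\Sp_2(\ZZ)$ there is a characteristic $\delta$ such that $\vartheta_\delta(M\Omega,z(C\Omega+D)^{-1})$ is a nowhere vanishing multiple of $\vartheta(\Omega,z)$. Consequently the map $(\Omega,z)\mapsto(M\Omega,z(C\Omega+D)^{-1})$, followed by a translation in $z$, induces an automorphism $\phi_M$ of $\X$ which preserves $\Theta$ and its set of nodes.
\item[(B)] \emph{Weil's classification} \cite[11.8.2]{bl}. A principally polarized abelian surface is either the jacobian of a smooth genus 2 curve, in which case its theta divisor is a reduced copy of that curve, or a polarized product of two elliptic curves. Consequently every node lies over an $\Sp_2(\ZZ)$-translate of $\h_1\times\h_1$.
\end{enumerate}

By (\ref{identities}), the fiber of $\Theta$ over a point of $\h_1\times\h_1$ consists of the two elliptic curves $z_1=0$ and $z_2=0$, and its only node is $z=0$.

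\section{\texorpdfstring{The Geometry of the Family $\Theta$}{The Geometry of the Family Theta}}

\subsection{Coordinates at a Node}

\begin{lemma}\label{local}
The hypersurface $\Theta$ is smooth, and $f$ is a submersion away from the nodes. Near a node $p$ lying over $\h_1\times\h_1$, there are holomorphic coordinates $(\tau_1,\tau_2,x,y)$ on $\Theta$, with $x(p)=y(p)=0$, in which
\[
f(\tau,x,y)=(\tau,xy).
\]
\end{lemma}

\begin{proof}
Away from the nodes, apply the implicit function theorem. By (A) and (B), it remains to consider a node $p=(\diag(\tau_1,\tau_2),0)$. By the product formula, near $p$ we can write
\[
\vartheta=\theta(\tau_1,z_1)\theta(\tau_2,z_2)-wu
\]
with $u$ holomorphic. The heat equation gives $-2\pi i\,u(p)=\theta'(\tau_1,0)\theta'(\tau_2,0)\neq0$, where the prime denotes the derivative in the second variable. Put $x=\theta(\tau_1,z_1)$ and $y=\theta(\tau_2,z_2)/u$. Then $(\tau,w,x,y)$ are coordinates on $\X$ near $p$, and $\vartheta=u\cdot(xy-w)$.
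\end{proof}

\subsection{A Morse Function}
Let $\Omega_0=\diag(i,i)$, let $\rho:\h_2\to\RR$ be the squared distance from $\Omega_0$, and set
\[
F=\rho\circ f:\Theta\to[0,\infty).
\]
This function is smooth and proper. Its zero set is the fiber $\Theta_0=E\vee E$, where $E=\CC/\ZZ[i]$. Let $P$ be the set of critical points of $F$ at which $F>0$.

\begin{lemma}\label{morse}
Every point of $P$ is non-degenerate of index 2. The set $P$ is infinite and has no accumulation point in $\Theta$.
\end{lemma}

\begin{proof}
Since $d\rho\ne0$ wherever $\rho>0$, the map $f$ cannot be a submersion at a point of $P$. So $P$ is contained in the closed set of nodes, and it suffices to study $F$ near a node. After applying some $\phi_M$ we may use the coordinates of Lemma \ref{local}. This merely replaces $\rho$ by the squared distance from $M\Omega_0$, which we still call $\rho$. Then
\[
F(\tau,x,y)=\rho(\tau,xy).
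\]
The nodes in the chart are the points $(\tau,0,0)$. Such a point is critical for $F$ if and only if $\tau$ is the unique critical point $\tau^*$ of $\rho(\cdot,0)$. In particular the chart contains at most one point of $P$, so $P$ does not accumulate.

Suppose that $(\tau^*,0,0)\in P$. At $(\tau^*,0)$ the differential $d\rho$ is non-zero and vanishes in the $\tau$-directions, so it equals $\operatorname{Re}(c\,dw)$ for some $c\in\CC^*$. Taylor's formula at $(\tau^*,0,0)$ gives
\[
F(\tau,x,y)=\rho(\tau,0)+\operatorname{Re}(cxy)+(\text{terms of order at least }3).
\]
The first summand has a non-degenerate minimum at $\tau^*$, by Section \ref{siegel}. The second is a real quadratic form of signature $(2,2)$ in $(x,y)$. Thus the critical point is non-degenerate of index 2.

Finally, the loci $\{w=n\}$, for $n=1,2,\dots$, are pairwise disjoint $\Sp_2(\ZZ)$-translates of $\h_1\times\h_1$ which miss $\Omega_0$. By the criterion above, the node over the point of $\{w=n\}$ nearest to $\Omega_0$ belongs to $P$. So $P$ is infinite.
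\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
Each sublevel set $U_r=F^{-1}[0,r]$ is compact, so it contains only finitely many points of $P$. Choose $\epsilon>0$ such that $U_\epsilon$ contains none.

We first check that $U_\epsilon$ deformation retracts onto $\Theta_0$. The analytic pair $(\Theta,\Theta_0)$ can be triangulated \cite{loj}, so $\Theta_0$ is a deformation retract of a neighborhood $V\subset U_\epsilon$. Since $F$ is proper, $V$ contains $U_\eta$ for some $\eta>0$. The gradient flow of $F$ deformation retracts $U_\epsilon$ onto $U_\eta$ \cite[Theorem 3.1]{milnor}, and we follow this by the deformation of $V$ onto $\Theta_0$.

Above the level $\epsilon$, the function $F$ is a proper Morse function. Passing a critical point of index $k$ attaches a $k$-cell to the sublevel set, and the whole manifold has the homotopy type of the resulting CW complex \cite[Theorem 3.2, Remark 3.3 and the proof of Theorem 3.5]{milnor}. By Lemma \ref{morse}, the cells attached are countably infinite in number and all have dimension 2.
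\end{proof}

\section{\texorpdfstring{Computing $\pi_1(\Theta)$}{Computing the Fundamental Group}}

\subsection{Contracting a Square}
Let $Q=[0,1]^2\subset\RR^2\subset\CC^2$. Its boundary lies in the union of lines
\[
G=\{z\in\CC^2: z_1\in\ZZ\ \text{or}\ z_2\in\ZZ\}.
\]
By the product formula, $\{\Omega\}\times G\subset\Thetatilde$ for every diagonal $\Omega$.

\begin{lemma}\label{square}
The loop $\{\Omega_0\}\times\partial Q$ is null-homotopic in $\Thetatilde$.
\end{lemma}

\begin{proof}
We will solve the equation $\vartheta=0$ for $w$ over a bent copy of $Q$. For $T>|\operatorname{Im}w|$, let $\Omega(T,w)\in\h_2$ be the matrix with diagonal entries $iT$ and off-diagonal entry $w$.

\smallskip
\noindent\underline{Step 1}: \emph{The limiting equation.} Put
\begin{align*}
g_T(w,z)&=\tfrac12\,e^{\pi T/2+\pi iw/2}\,\vartheta(\Omega(T,w),z)\\
&=\tfrac12\,e^{\pi iw/2}\sum_{m\in(\ZZ+\frac12)^2}e^{-\pi T(|m|^2-\frac12)}\,e^{2\pi i\left(m_1m_2w+m_1(z_1+\frac12)+m_2(z_2+\frac12)\right)}.
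\end{align*}
The four terms with $m=(\pm\frac12,\pm\frac12)$ do not depend on $T$. All others have $|m|^2\geq\frac52$, so by absolute convergence their sum is $O(e^{-2\pi T})$ on any compact subset of $\CC^3$. Adding up the four terms, we find that as $T\to\infty$ the function $g_T$ converges uniformly on compact sets to
\[
g(w,z)=\cos\pi(z_1-z_2)-e^{\pi iw}\cos\pi(z_1+z_2).
\]

\smallskip
\noindent\underline{Step 2}: \emph{A disc on which $g=0$.} Define $\zeta=(\zeta_1,\zeta_2):Q\to\CC^2$ by
\[
\zeta(s,t)=(s+i\sin\pi s\cos\pi t,\ \ t+i\cos\pi s\sin\pi t).
\]
We have $\zeta_1=s$ when $s\in\{0,1\}$, and $\zeta_2=t$ when $t\in\{0,1\}$. So the straight-line homotopy from $\zeta|_{\partial Q}$ to the inclusion of $\partial Q$ stays in $G$. Moreover
\[
\zeta_1\pm\zeta_2=(s\pm t)+i\sin\pi(s\pm t)
\]
never lies in $\ZZ+\frac12$, because if its real part does, then its imaginary part is $1$ or $-1$. Therefore
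\[
R=\frac{\cos\pi(\zeta_1-\zeta_2)}{\cos\pi(\zeta_1+\zeta_2)}
\]
is a continuous map $Q\to\CC^*$. The two cosines differ by $2\sin\pi\zeta_1\sin\pi\zeta_2$, so $R=1$ on $\partial Q$. As $Q$ is simply connected and $\partial Q$ is connected, $R=e^{\pi i\omega}$ for a continuous function $\omega:Q\to\CC$ which vanishes on $\partial Q$.

\smallskip
\noindent\underline{Step 3}: \emph{A disc on which $\vartheta=0$.} For $q\in Q$, the function
\[
v\mapsto g(\omega(q)+v,\zeta(q))=(1-e^{\pi iv})\cos\pi\bigl(\zeta_1(q)-\zeta_2(q)\bigr)
\]
has a simple zero at $v=0$ and no other zero with $|v|\le1$. On the circle $|v|=1$ it is bounded away from zero, uniformly in $q$. Fix a sufficiently large $T$. By Step 1 and Rouch\'e's theorem, for every $q\in Q$ the function $v\mapsto g_T(\omega(q)+v,\zeta(q))$ has exactly one zero $v(q)$ with $|v(q)|\le1$. The map $q\mapsto v(q)$ has compact graph, so it is continuous. If $q\in\partial Q$, then $\omega(q)=0$ and $\zeta(q)\in G$, so $v=0$ is a zero, and hence $v(q)=0$.

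Thus
\[
q\mapsto\bigl(\Omega(T,\omega(q)+v(q)),\ \zeta(q)\bigr)
\]
is a continuous map $Q\to\Thetatilde$ whose boundary is the loop $(\Omega(T,0),\zeta|_{\partial Q})$. By Step 2, this loop is homotopic in $\Thetatilde$ to $\{\Omega(T,0)\}\times\partial Q$. Sliding $T$ down to $1$ carries the latter to $\{\Omega_0\}\times\partial Q$ within $\Thetatilde$.
\end{proof}

\subsection{The Remaining Commutators}

\begin{proposition}\label{pi1}
The inclusion $\Theta\hookrightarrow\X$ induces an isomorphism $\pi_1(\Theta)\to\pi_1(\X)=\ZZ^4$. Hence $\Thetatilde$ is the universal cover of $\Theta$.
\end{proposition}

\begin{proof}
Take the node of $\Theta_0$ as base point. Let $a_1,b_1,a_2,b_2\in\pi_1(\Theta)$ be the classes of the loops in $\Theta_0$ traced by $(s,0)$, $(is,0)$, $(0,s)$, $(0,is)$ for $0\le s\le1$. By Proposition \ref{cells}, $\Theta$ is connected and these four classes generate $\pi_1(\Theta)$. They map to a basis of $\ZZ^4$, so we need only show that they commute.

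The loops $a_j$ and $b_j$ lie on a common torus, so $[a_j,b_j]=1$. The loop of Lemma \ref{square} projects to $[a_1,a_2]$, so $[a_1,a_2]=1$.

Let $M\in\Sp_2(\ZZ)$ have blocks $A=D=\diag(0,1)$ and $B=-C=\diag(1,0)$. Then $M\Omega_0=\Omega_0$, and $\phi_M$ acts on the fiber $E\times E$ of $\X$ by $(z_1,z_2)\mapsto(iz_1,z_2)$ followed by a translation. The translation is trivial, since $\phi_M$ must fix the only node of $\Theta_0$. So $\phi_M$ induces an automorphism of $\pi_1(\Theta)$ which sends $a_1$ to $b_1$ and fixes $a_2$ and $b_2$. Exchanging the two indices gives an automorphism which sends $a_2$ to $b_2$ and fixes $a_1$ and $b_1$. Applying these automorphisms and their composite to the relation $[a_1,a_2]=1$, we obtain $[b_1,a_2]=[a_1,b_2]=[b_1,b_2]=1$.

The last assertion follows because $\Thetatilde$ is the preimage of $\Theta$ in the universal cover of $\X$.
\end{proof}

\section{\texorpdfstring{The Homotopy Type of $\Thetatilde$}{The Homotopy Type of the Zero Locus}}

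\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{cells} and \ref{pi1}, $\Thetatilde$ is homotopy equivalent to the universal cover $\widetilde K$ of $K$, a simply connected 2-complex. The group $H_2(\widetilde K)$ is free abelian, being a subgroup of the cellular 2-chains. By the Hurewicz theorem, a basis of it is represented by a map $\bigvee S^2\to\widetilde K$. This map is a homology isomorphism of simply connected CW complexes, so it is a homotopy equivalence by Whitehead's theorem.

The number of spheres is the rank of $H_2(\widetilde K)\cong\pi_2(K)$. Since $K$ has four 1-cells and infinitely many 2-cells, $H_2(K)$ has infinite rank. In Hopf's exact sequence \cite[Theorem II.5.2]{brown}
\[
\pi_2(K)\to H_2(K)\to H_2(\pi_1(K))\to0,
\]
the third group is $H_2(\ZZ^4)\cong\ZZ^6$. Therefore $\pi_2(K)$ has infinite rank.
\end{proof}

\section{\texorpdfstring{The Homotopy Type of $\Theta$}{The Homotopy Type of Theta}}

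The same two propositions give a refinement of Theorem \ref{main} which keeps track of the deck group.

\begin{corollary}
Let $L$ be the 2-skeleton of the standard cell structure on $(S^1)^4$, and let $W$ be a countably infinite bouquet of 2-spheres. Then $\Theta\simeq L\vee W$. In particular, the $\ZZ[\ZZ^4]$-module $H_2(\Thetatilde)$ is the direct sum of $\pi_2(L)$ and a free module of countably infinite rank.
\end{corollary}

\begin{proof}
The complex $L$ is obtained from $\Theta_0$ by attaching 2-cells along the four loops $[a_1,a_2]$, $[b_1,a_2]$, $[a_1,b_2]$, $[b_1,b_2]$. These are null-homotopic in $K$, and hence in some finite subcomplex $K_0$ containing $\Theta_0$. The maps from $\pi_1(\Theta_0)$ to the fundamental groups of $K_0$, $K$ and $L$ then have the same kernel, namely the commutator subgroup. So every 2-cell added to $\Theta_0$ in forming $K$ or $L$ is attached along a loop which is null-homotopic both in $K_0$ and in $L$. Attaching a 2-cell along a null-homotopic loop adds a wedge summand $S^2$, and therefore
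\[
K\simeq K_0\vee W\simeq K\cup_{\Theta_0}L\simeq L\vee W.
\]
The second assertion follows by passing to universal covers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl}
C.~Birkenhake and H.~Lange, \emph{Complex Abelian Varieties}, 2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem{brown}
K.~S. Brown, \emph{Cohomology of Groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem{dps}
A.~Dimca, S.~Papadima and A.~I. Suciu, \emph{Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. \textbf{629} (2009), 89--105.

\bibitem{hain}
R.~Hain, \emph{Finiteness and Torelli spaces}, in Problems on Mapping Class Groups and Related Topics, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006; arXiv:math/0508541.

\bibitem{hainlooijenga}
R.~Hain and E.~Looijenga, \emph{Mapping class groups and moduli spaces of curves}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997; arXiv:alg-geom/9607004.

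\bibitem{kapovich}
M.~Kapovich, \emph{On normal subgroups in the fundamental groups of complex surfaces}, arXiv:math/9808085.

\bibitem{kordek}
K.~Kordek, \emph{The topology of the zero locus of a genus 2 theta function}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5131--5153; arXiv:1509.08152.

\bibitem{loj}
S.~{\L}ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 449--474.

\bibitem{mess}
G.~Mess, \emph{The Torelli groups for genus 2 and 3 surfaces}, Topology \textbf{31} (1992), 775--790.

\bibitem{milnor}
J.~Milnor, \emph{Morse Theory}, Ann. of Math. Stud. 51, Princeton Univ. Press, 1963.

\bibitem{mumford}
D.~Mumford, \emph{Tata Lectures on Theta I, II}, Progr. Math. 28 and 43, Birkh\"auser, 1983 and 1984.

\bibitem{nicolaspy}
F.~Nicol\'as and P.~Py, \emph{Irrational pencils and Betti numbers}, arXiv:2006.09566.

\bibitem{petersen}
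P.~Petersen, \emph{Riemannian Geometry}, 3rd ed., Grad. Texts in Math. 171, Springer, 2016.

\bibitem{siegel}
C.~L. Siegel, \emph{Symplectic geometry}, Amer. J. Math. \textbf{65} (1943), 1--86.

\end{thebibliography}

\end{document}
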